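# 0-concordance remembers the knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that 0-concordant fibered 2-knots have the same aspherical prime summands in their fibers, with the same orientations and monodromies, apart from summands with the first homology of a spherical space form. Under a mild homological condition, the 0-concordance class of a twist-spun hyperbolic knot therefore determines the classical knot and the number of twists. With no homological condition, every fibered 2-knot that is 0-slice, or merely invertible, is homotopy-ribbon. In the opposite direction, every twist-spun knot is 2-slice.

## 1. Introduction

Everything is smooth and oriented. Following Melvin [Me], a concordance $S^2\times I\subset S^4\times I$ is a *$k$-concordance* if the height function is Morse and every component of every regular level has genus at most $k$. A 2-knot is *$k$-slice* if it is $k$-concordant to the unknot. By Kervaire [Ke], every 2-knot is $k$-slice for some $k$. The 0-concordance classes form a monoid $\mathcal M_0$ under connected sum.

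The main test cases are the twist spins $\tau^nJ$ of classical knots $J$. For $n\ge2$ these are fibered [Ze]. The closed fiber is the cyclic branched cover $\Sigma_n(J)$, and the monodromy is the deck transformation rotating by $2\pi/n$ about the branch curve.

### Previous results

- Sunukjian [S2] showed that $\mathcal M_0$ is infinite, using Rochlin invariants and $d$-invariants.
- Dai and Miller [DM] showed that rational homology spheres occurring as capped Seifert hypersurfaces of 0-concordant knots are spin rational homology cobordant. They asked whether $\mathcal M_0$ has torsion.
- Joseph [Jo] showed that the class of the Alexander ideal is an invariant. He deduced that infinitely many $\tau^nJ$ are not invertible when $\det J\neq1$. He asked whether every 0-slice knot is ribbon, and whether any nontrivial class is invertible.
- Ise [Is] proved that twist spins of certain 2-bridge knots are 1-slice, that those of certain pretzel and ribbon knots are 2-slice, and that those of certain knots of unknotting number $u$ are $u$-slice.

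The invariants above see only the homology of the fiber and its homology cobordism class. We show that the fiber itself is remembered.

### New results

Call a closed 3-manifold $Z$ *visible* if it is aspherical and $H_1(Z;\mathbb Z)$ is neither finite cyclic nor $(\mathbb Z/2)^2\times(\text{odd cyclic})$.

Let $K$ be a fibered 2-knot with closed fiber $Y$ and group $G$. Then $\pi_1Y$ is the kernel of the linking number $\mathrm{lk}\colon G\to\mathbb Z$. An aspherical prime summand $Z$ of $Y$ gives a free factor $P=\pi_1Z$ of $\pi_1Y$. The normalizer of $P$ in $G$ is generated by $P$ and one element of least positive linking number $d$. We call $d$ the *period* of $Z$, and the outer automorphism of $P$ induced by that element its *return map*. If $Y=Z$, the return map is the monodromy.

**Theorem A.** *Let $K_0,K_1$ be 0-concordant fibered 2-knots. There is a bijection between the visible prime summands of their closed fibers. Corresponding summands have the same period, and are related by an orientation-preserving diffeomorphism that conjugates their return maps.*

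Call $(J,n)$ *admissible* if $\Sigma_n(J)$ is hyperbolic and visible.

**Corollary A′.** *Let $(J,n)$ be admissible, let $J'$ be a prime knot, and let $m\geq 2$. If $\tau^nJ$ and $\tau^mJ'$ are 0-concordant, then $m=n$ and $J'$ is isotopic to $J$, as an oriented knot if $n\ge3$. The knots $\tau^nJ$ with $(J,n)$ admissible and $n\ge3$ freely generate a free commutative submonoid of $\mathcal M_0$.*

If $J$ is hyperbolic and $n\ge4$, then $\Sigma_n(J)$ is hyperbolic [BP]. For odd $n$, the group $H_1(\Sigma_n(J))$ has the form $A\oplus A$ by Plans' theorem, so visibility only requires that its order is not 1 or 4.

For example, there are infinitely many hyperbolic knots concordant to the figure-eight knot and with the same Alexander module [SW]. Their 5-twist spins have the same invariants in [DM] and [Jo]. By Corollary A′ they are linearly independent in $\mathcal M_0$.

**Theorem B.** *Let $K$ be a fibered 2-knot such that $K\#L$ is 0-slice for some 2-knot $L$. Then the closed fiber of $K$ is $\#^r S^1\times S^2$ for some $r\ge0$, so $K$ is homotopy-ribbon. In particular, for every nontrivial $J$ and every $n\ge2$, the knot $\tau^nJ$ is not 0-slice, not torsion, and not invertible in $\mathcal M_0$.*

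Here *homotopy-ribbon* means that $K$ bounds a slice ball whose exterior has only 0-, 1- and 2-handles. Cochran [Co] proved that, for fibered knots, this is equivalent to the stated condition on the fiber.

**Theorem C.** *Every twist-spun knot is 2-slice. If $J$ and $J'$ are concordant, then $\tau^nJ$ and $\tau^nJ'$ are 1-concordant.*

Thus, on admissible twist spins, 0-concordance remembers the classical knot, 1-concordance remembers at most its concordance class, and 2-concordance remembers nothing.

Some questions remain open. We do not know whether Theorem A holds for all aspherical summands. Theorem B answers Joseph's slice–ribbon question only for fibered knots, and with "homotopy-ribbon" in place of "ribbon". We do not decide whether some 2-knot fails to be 1-slice.

## 2. The group of a 0-concordance

Call a homomorphism $G\to\Gamma$ a *unimodular extension* if
$$\Gamma=(G*\langle z_1,\dots,z_m\rangle)/\langle\!\langle r_1,\dots,r_m\rangle\!\rangle$$
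and the matrix of exponent sums of the $z_i$ in the $r_j$ has determinant $\pm1$. A prime on a group denotes the kernel of $\mathrm{lk}$.

**Lemma 2.1.** *Let $K_0,K_1$ be 0-concordant, with groups $G_0,G_1$ and capped Seifert hypersurfaces $Y_0,Y_1$.*

1. *There is a concordance between them whose group $\Gamma$ is a unimodular extension of both $G_0$ and $G_1$.*
2. *The manifold $Y_0\#-Y_1$ bounds a compact spin 4-manifold over $K(\Gamma',1)$. In particular $[Y_0]=[Y_1]$ in $H_3(\Gamma')$.*

*Proof.* Part 1 is in [Jo, §2]; we recall the argument. By [S1, Lemma 8.1] there are ribbon concordances $K_0\to R\leftarrow K_1$. The exterior of each is built from the $K_i$ end with equally many 1- and 2-handles, and from the $R$ end with 3- and 4-handles. So both exteriors, and their union, have the group $\Gamma$ of $R$. The exponent matrix presents the cokernel of $H_1(G_i)\to H_1(\Gamma)$, which is zero.

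For part 2, the two Seifert hypersurfaces define maps to $S^1$, and these extend over the concordance exterior. The preimage of a regular value has boundary $Y_0\#-Y_1$, and $\mathrm{lk}$ vanishes on it. It is spin because it is an oriented hypersurface in $S^4\times I$. ∎

Gordon [Go] used equations over groups to prove that ribbon concordances are injective on $\pi_1$. We use related tools to control higher homology.

## 3. Aspherical subgroups are invariants

Fix a prime $p$. A group $H$ is *$p$-perfect* if $H_1(H;\mathbb F_p)=0$. A group is *locally $p$-indicable* if it has no nontrivial finitely generated $p$-perfect subgroup.

Let $N(G)$ be the union of the finitely generated $p$-perfect subgroups of $G$. Any two of these generate another. So $N(G)$ is a normal subgroup, and
$$H_1(N(G);\mathbb F_p)=H_1(N(G);\mathbb Q)=0.$$
Put $\bar G=G/N(G)$. This construction is functorial.

The group $\bar G$ is locally $p$-indicable. Indeed, suppose the images of $h_1,\dots,h_s$ generate a $p$-perfect subgroup. Then $h_i=w_in_i$, where $w_i$ is a product of commutators and $p$-th powers of words in the $h_j$, and all the $n_i$ lie in one finitely generated $p$-perfect subgroup $H$. The group generated by $H$ and the $h_i$ is then $p$-perfect, so $h_i\in N(G)$. Thus $\bar G$ is the largest locally $p$-indicable quotient of $G$.

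We use the following theorem of Howie and Schneebeli [HS].

> If $Q$ is locally $p$-indicable, then a homomorphism of free $\mathbb F_pQ$-modules that is injective after augmentation is injective.

**Proposition 3.1.** *Let $G\to\Gamma$ be a unimodular extension. Then $\bar G\to\bar\Gamma$ is injective, and*
$$H_j(\bar G;M)\to H_j(\bar\Gamma;M)$$
*is an isomorphism for all $j\ge3$ and all $\mathbb Q\bar\Gamma$-modules $M$.*

*Proof.* Replace $G$ by $\bar G$, and $\Gamma$ by its quotient by the normal closure of the image of $N(G)$. This does not change $\bar\Gamma$. So we may assume that $G$ is locally $p$-indicable.

Let $B$ be a simplicial $K(G,1)$. Attach $m$ 1-cells and $m$ 2-cells to get a triangulated complex $X$ with $\pi_1X=\Gamma$. Unimodularity gives $H_2(X,B;\mathbb F_p)=0$.

*Injectivity.* We use Howie's tower method [Ho]. Suppose $g\in G$ maps into a finitely generated $p$-perfect subgroup of $\Gamma$. Choose generators $h_0,\dots,h_s$ of that subgroup, with $h_0$ the image of $g$. They satisfy relations $h_i=w_i$ with $w_i$ as above. Let $C$ be the finite 2-complex with these generators and relations, so that $H_1(C;\mathbb F_p)=0$. After subdividing $C$, there is a simplicial map $f\colon C\to X$ taking the loop $h_0$ to a loop in $B$ that represents $g$.

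Start with the finite complex $f(C)$. If it has a connected $\mathbb Z/p$-cover, lift $f$ to that cover and pass to the image of the lift. The new image has more vertices, since otherwise it would give a section of the cover. The number of vertices is bounded by that of $C$. So the process ends at a finite complex $X_1$ with $H_1(X_1;\mathbb F_p)=0$.

Let $B_1\subset X_1$ be the preimage of $B$. The vanishing of $H_2(X,B;\mathbb F_p)$ passes to subcomplexes, because there are no relative 3-cells. It passes to $\mathbb Z/p$-covers, because $\mathbb F_p[\mathbb Z/p]$ is filtered by trivial modules. Hence $H_2(X_1,B_1;\mathbb F_p)=0$, and so $H_1(B_1;\mathbb F_p)=0$.

Each component of $B_1$ therefore has finitely generated $p$-perfect fundamental group, which maps trivially to $G$. One component carries the loop representing $g$. So $g=1$.

*Homology.* Let $\tilde X$ be the cover of $X$ with deck group $\bar\Gamma$. By injectivity, the preimage $\tilde B$ of $B$ has contractible components.

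The relative cellular chain complex of $(\tilde X,\tilde B)$ consists of a single map $\mathbb Z\bar\Gamma^m\to\mathbb Z\bar\Gamma^m$. By Howie–Schneebeli this map is injective mod $p$, and hence injective. Therefore $H_j(\tilde X;\mathbb Q)=0$ for $j\ge2$. Also $H_1(\tilde X;\mathbb Q)=H_1(N(\Gamma);\mathbb Q)=0$.

So $C_*(\tilde X;\mathbb Q)$ is a free resolution of $\mathbb Q$, and $H_j(\bar\Gamma;M)=H_j(X;M)$. For $j\ge3$ this equals $H_j(B;M)$, since $X\setminus B$ is 2-dimensional. ∎

By a *manifold subgroup* we mean a subgroup isomorphic to the fundamental group of a closed orientable aspherical manifold of dimension at least 3. The next argument is modelled on Serre's argument for finite subgroups.

**Proposition 3.2.** *Let $G\to\Gamma$ be a unimodular extension. Every manifold subgroup $H\le\bar\Gamma$ fixes exactly one point of $\bar\Gamma/\bar G$.*

*Proof.* Let $k\geq 3$ be the dimension of the manifold, and take $M=\mathbb Q[\bar\Gamma/H]$. Shapiro's lemma and Proposition 3.1 give
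$$\mathbb Q\cong H_k(\bar\Gamma;M)\cong H_k(\bar G;M)\cong\bigoplus_x H_k(H_x;\mathbb Q).$$
Here $x$ runs over representatives of the $H$-orbits in $\bar\Gamma/\bar G$, and $H_x$ is the stabilizer of $x$.

If the orbit is finite, its summand is $\mathbb Q$. Otherwise $H_x$ is the group of a noncompact aspherical $k$-manifold, and the summand is 0. So $H$ has exactly one finite orbit $O$.

Now apply this conclusion to the finite-index subgroup of $H$ that acts trivially on $O$. It shows that $O$ is a single point. ∎

Thus every manifold subgroup of $\bar\Gamma$ is conjugate into $\bar G$. Moreover, for a manifold subgroup $H\le \bar G$ and $g\in\bar\Gamma$,
$$gHg^{-1}\le\bar G\quad\Longrightarrow\quad g\in\bar G.\tag{1}$$
So conjugacy classes of manifold subgroups in $\bar G$ and in $\bar\Gamma$ correspond bijectively, and their normalizers agree. Lemma 2.1 now gives an invariant of arbitrary 2-knots.

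**Theorem 3.3.** *For each prime $p$, a 0-concordance between 2-knots with groups $G_0,G_1$ induces a bijection between the conjugacy classes of manifold subgroups of $\bar G_0$ and of $\bar G_1$. It preserves the isomorphism type of each subgroup together with its normalizer and the restriction of $\mathrm{lk}$.*

## 4. Proofs of Theorem A and Corollary A′

Call a closed aspherical 3-manifold *$p$-visible* if its fundamental group is locally $p$-indicable.

**Lemma 4.1.** *Let $Z$ be a closed aspherical 3-manifold with group $P$. If $Z$ is not $p$-visible, then $\bar P$ is finite. If $Z$ is visible, then it is $p$-visible for some $p$.*

*Proof.* A nontrivial finitely generated subgroup of infinite index in $P$ has infinite abelianization. This follows from the compact core theorem and duality, since the core must have a boundary component of positive genus. So if $N(P)\neq1$, then $N(P)$ has finite index.

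In that case $\bar P$ is finite and locally $p$-indicable, hence a $p$-group. It acts freely on the cover with group $N(P)$, which is an $\mathbb F_p$-homology sphere. So $\bar P$ has periodic cohomology, and is cyclic or generalized quaternion. Its abelianization is $H_1(Z)\otimes\mathbb Z_{(p)}$, which is therefore finite cyclic or $(\mathbb Z/2)^2$. If this happens for every $p$, then $Z$ is not visible. ∎

*Proof of Theorem A.* By Lemma 4.1 it suffices to match the $p$-visible summands for each $p$. This shows that each type of visible summand, with its orientation, period and return map, occurs equally often in the two fibers.

Take $\Gamma$ from Lemma 2.1, so that $\bar G_0,\bar G_1\le\bar\Gamma$. We have $N(G_i)=N(G_i')$. Free products of locally $p$-indicable groups are locally $p$-indicable, by the Kurosh theorem. So $\bar G_i'$ is the free product of the groups $\bar P$ over the prime summands of the fiber $Y_i$. By Lemma 4.1, its factors are the groups of the $p$-visible summands, together with finite groups and copies of $\mathbb Z$.

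*Matching the summands.* Let $P$ be a $p$-visible factor of $\bar G_0'$. By Proposition 3.2, $gPg^{-1}\le\bar G_1$ for some $g\in\bar\Gamma$. Multiplying $g$ by a power of a meridian of $K_1$, we may assume $g\in\bar\Gamma'$.

The group $P$ is infinite, noncyclic and freely indecomposable. By the Kurosh theorem we may therefore also assume that $gPg^{-1}$ lies in a $p$-visible factor $P^*$ of $\bar G_1'$. In the same way, $hP^*h^{-1}\le P^{**}$ for some $h\in\bar\Gamma'$ and some factor $P^{**}$ of $\bar G_0'$.

By (1), $hg\in\bar G_0'$. In a free product this forces $P^{**}=P$ and $hg\in P$. Hence $gPg^{-1}=P^*$. By symmetry, $P\mapsto P^*$ is a bijection.

*Periods and return maps.* By (1), the normalizer of $P$ in $\bar\Gamma$ equals its normalizer in $\bar G_0$. This is the image of its normalizer in $G_0$, because the $p$-visible factors remain self-normalizing and pairwise nonconjugate in $\bar G_0'$. The same holds for $P^*$. Conjugation by $g$ identifies the two normalizers and preserves $\mathrm{lk}$. So it matches the periods and the return maps.

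*Orientations.* An isomorphism between the groups of closed aspherical 3-manifolds is induced by a diffeomorphism [AFW, §2.1]. So conjugation by $g$ gives a diffeomorphism $Z\to Z^*$ of the corresponding summands, of some degree $\varepsilon_Z=\pm1$. Since $g\in\bar\Gamma'$, we have $[Z]=\varepsilon_Z[Z^*]$ in $H_3(\bar\Gamma';\mathbb Q)$.

Proposition 3.1 with $M=\mathbb Q[\bar\Gamma/\bar\Gamma']$ gives $H_3(\bar G_1';\mathbb Q)\cong H_3(\bar\Gamma';\mathbb Q)$. So the classes $[Z^*]$ form a basis of this group. By Lemma 2.1,
$$\sum\varepsilon_Z[Z^*]=[Y_0]=[Y_1]=\sum[Z^*].$$
Hence every $\varepsilon_Z$ equals 1. ∎

*Proof of Corollary A′.* Since $J'$ is prime, $\Sigma_m(J')$ is irreducible [Pl]. Theorem A therefore gives an orientation-preserving diffeomorphism $\Sigma_n(J)\to\Sigma_m(J')$ that conjugates the deck transformations up to homotopy.

By the orbifold theorem [BP], we may choose hyperbolic metrics invariant under the deck transformations. By Mostow rigidity the diffeomorphism is homotopic to an isometry, and this isometry conjugates the deck transformations exactly. So $m=n$, and the isometry descends to an orientation-preserving homeomorphism $(S^3,J)\to(S^3,J')$. For $n\ge3$, rotation by $2\pi/n$ determines the orientation of its axis, so the orientation of the knot is preserved too.

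A connected sum of twist spins is fibered by the connected sum of their fibers. In the admissible case each summand has period 1, and its return map is its deck transformation. Theorem A and the preceding argument recover the list of pairs $(J,n)$ with multiplicity. ∎

## 5. Proof of Theorem B

Homology spheres are invisible to the method above. To reach them we use unitary representations, and the theorem of Gerstenhaber and Rothaus [GR]:

> A finite system of equations with coefficients in $U(N)$ has a solution in $U(N)$ if its exponent-sum vectors are linearly independent.

**Lemma 5.1.** *In Lemma 2.1, every representation $G_0'\to U(N)$ extends to $\Gamma'$.*

*Proof.* Let $x\in G_0$ be a meridian. Multiplying each $z_i$ by a power of $x$, we may assume $\mathrm{lk}(z_i)=0$. Then $\Gamma'$ is obtained from $G_0'$ by adjoining the generators $x^kz_ix^{-k}$ and the relators $x^kr_jx^{-k}$, for $k\in\mathbb Z$.

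The exponent sums form a matrix $A(t)$ over $\mathbb Z[t^{\pm1}]$ with $\det A(1)=\pm1$. So $\det A(t)\ne0$, and the exponent vectors of these relators are linearly independent. Every finite subsystem is therefore solvable in $U(N)$. Since a product of copies of $U(N)$ is compact, the whole system is solvable. ∎

Now suppose $K\#L$ is 0-slice. Let $Y$ be the closed fiber of $K$, and let $V$ be a capped Seifert hypersurface of $L$. Lemma 2.1 gives a spin 4-manifold over $K(\Gamma',1)$ with boundary $Y\#V$. Attach a 3-handle along the connected sum sphere, and cap off $V$ with a spin 4-manifold. This gives a spin 4-manifold $W$ with $\partial W=Y$.

The commutator subgroup of the group of $K\#L$ is $\pi_1Y*G_L'$, where $G_L$ is the group of $L$. Extend a unitary representation of $\pi_1Y$ trivially over $G_L'$, and apply Lemma 5.1. We conclude:
$$\text{every flat unitary bundle on }Y\text{ extends to a flat unitary bundle on }W.\tag{2}$$

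**Lemma 5.2.** *If (2) holds, then for every connected finite cover $q\colon\hat Y\to Y$:*

(a) *$H_1(\hat Y;\mathbb Z)$ is torsion-free;*

(b) *$a_1\cup a_2\cup a_3=0$ for all $a_1,a_2,a_3\in H^1(\hat Y;\mathbb Z)$.*

*Proof.* (a) For a flat unitary bundle $E$, let $\xi(E)\in\mathbb R/\mathbb Z$ be the invariant $(\eta+\dim\ker)/2$ of the twisted Dirac operator. The Atiyah–Patodi–Singer theorem [APS] says that
$$\xi(E)=\int\hat A\,\mathrm{ch}(E)\pmod{\mathbb Z},$$
where the integral is over any spin filling to which $E$ extends with a unitary connection.

By (2), on $Y$ the value $\xi(E)$ depends only on the rank of $E$. Give $\hat Y$ the pulled-back metric and spin structure. For a flat unitary line bundle $\lambda$ on $\hat Y$, the operators twisted by $\lambda$ and by $q_*\lambda$ have the same spectrum. So $\xi(\lambda)$ is independent of $\lambda$.

Any two torsion classes in $H^2(\hat Y;\mathbb Z)$ are the Chern classes of flat line bundles $\lambda,\mu$. Extend these with connections over a simply connected spin filling $X$ of $\hat Y$. Then
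$$0=\xi(\lambda\mu)-\xi(\lambda)-\xi(\mu)+\xi(1)=\int_Xc_1(\lambda)\wedge c_1(\mu)\pmod{\mathbb Z}.$$
Up to sign, the right side is the linking pairing of the two classes. That pairing is nonsingular, so there is no torsion.

(b) Choose $\alpha_1,\alpha_2,\alpha_3\in U(1)$ algebraically independent over $\mathbb Q$. Choose derivations $D_i$ of the field $\mathbb C$ with $D_i\alpha_j=\delta_{ij}\alpha_j$. For a complex matrix representation $\rho$, the formula
$$u_i(g)=(D_i\rho(g))\,\rho(g)^{-1}$$
defines a 1-cocycle in the adjoint representation. The degree 3 class
$$\omega(\rho)=\operatorname{tr}(u_1\cup u_2\cup u_3)$$
is natural, additive under direct sums, and invariant under conjugation of $\rho$.

Let $\lambda$ have holonomy $\alpha_1^{a_1}\alpha_2^{a_2}\alpha_3^{a_3}$. Then $\omega(\lambda)=a_1\cup a_2\cup a_3$. On a regular finite cover $Y^*\to Y$ that factors through $\hat Y$, the bundle $q_*\lambda$ becomes the sum of the pullbacks of $\lambda$ along the $\deg q$ lifts $Y^*\to\hat Y$. Comparing degrees gives
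$$\langle a_1\cup a_2\cup a_3,[\hat Y]\rangle=\langle\omega(q_*\lambda),[Y]\rangle.$$
The right side vanishes by (2). ∎

*Proof of Theorem B.* Suppose $Y$ has an irreducible summand $Z\ne S^3$. Every connected finite cover of $Z$ is a connected summand of a finite cover of $Y$, so it satisfies (a) and (b). By geometrization, one of four cases occurs.

1. *The group $\pi_1Z$ is finite.* A nontrivial cyclic subgroup gives a cover violating (a).

2. *$Z$ is not a graph manifold.* Then some finite cover has torsion in $H_1$, violating (a). This is due to Sun [Su] in the hyperbolic case, and to Friedl–Herrmann [FH, Theorem 1.3] and Liu [Li] in general.

3. *$Z$ is a Sol manifold.* It is finitely covered by a torus bundle with Anosov monodromy. High cyclic covers of that bundle violate (a).

4. *$Z$ is an aspherical Seifert manifold or a nongeometric graph manifold.* After passing to a finite cover, $Z$ contains a product $F\times S^1$, where $F$ is orientable of positive genus and the circle factor $h$ is nontrivial in $\pi_1Z$. For Seifert manifolds, pass to a circle bundle; for graph manifolds, see [KL, Lemma 2.1].

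   By residual finiteness [AFW], $h$ survives in a finite quotient. Take the cover corresponding to the preimage of the cyclic group generated by $h$ in that quotient. There $h$ lifts to a loop that is nonzero in $H_1$. By (a), some integral class $a_3$ has $a_3(h)\ne0$.

   This lift is the fiber of a piece $\hat F\times S^1$ with $\hat F$ of positive genus. Two curves in $\hat F$ meeting once give vertical tori meeting in one fiber. Their dual classes $a_1,a_2$ satisfy $a_1\cup a_2\cup a_3\ne0$, violating (b).

Hence $Y=\#^rS^1\times S^2$.

Finally, let $J$ be nontrivial and $n\ge2$. Then $\Sigma_n(J)$ is the connected sum of the branched covers of the prime factors of $J$. These are irreducible [Pl], and none is $S^3$, by the solution of the Smith conjecture. So $\tau^nJ$ is not invertible. In particular it is neither 0-slice nor torsion. ∎

## 6. Proof of Theorem C

Write $S^4=(B^3\times S^1)\cup(S^2\times D^2)$, glued by the $n$-fold rotation about the polar axis. A *tangle* $T\subset B^3$ will mean an arc joining the poles, together with some circles. Put
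$$S(T)=(T\times S^1)\cup(\{\text{poles}\}\times D^2).$$
This surface is a sphere together with some tori. If $T$ is a knotted arc representing $J$, then $S(T)=\tau^nJ$.

### 6.1 Spinning cobordisms

A cobordism of tangles can be spun in the same way. A critical point of index $i$ becomes a critical circle, which we perturb into two critical points of indices $i$ and $i+1$. Thus:

- a saddle splitting a circle off the arc gives the levels sphere, torus, sphere $\sqcup$ torus;
- the death of a circle gives the levels torus, sphere, $\varnothing$.

A classical concordance can be put in the usual normal form: births, saddles merging circles into the arc, saddles splitting circles off the arc, and deaths. Its spin is a 1-concordance. This proves the second statement of Theorem C.

For the first statement, we distribute the crossing changes that unknot $J$ over separate tori.

### 6.2 A normal form for classical knots

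Let $b$ be a band attached to a knot, compatibly with orientations, so that surgery on $b$ gives a two-component link. Fusing the components along a small band $c^-$ across the middle of $b$ recovers the knot. Let $c^+$ be $c^-$ with one full twist, of either sign. Fusing along $c^+$ instead is called *clasping along $b$*. Every crossing change has this form. *Switching* $b$ means clasping or unclasping it.

The *parity* of $b$ is the linking number mod 2 of the two components. We use three standard facts.

- Switching $b$ changes the Arf invariant by the parity of $b$ [Ka].
- Adding a full twist to $b$ changes its parity.
- Switching one band changes the parity of another exactly when their feet interleave along the knot.

Call a band *short* if its feet cut off an arc containing no other feet.

**Lemma 6.1.** *Every knot $J$ is obtained from the unknot $U$ by clasping along disjoint short bands $b_0,b_1,\dots,b_r$, where $b_1,\dots,b_r$ are even.*

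*Proof.* Suppose $J_1$ is obtained from $U$ by clasping along short bands, and $J_2$ is obtained from $J_1$ by clasping along a band $b$. Slide both feet of $b$ into a small interval away from the earlier short arcs. Each earlier band lies in a ball that is a regular neighborhood of a small arc joining the two strands of its clasp. So we can isotope $b$ off these balls.

Now $b$ is a short band for $U$. It interleaves with no other band, so its parity is $\mathrm{Arf}(J_2)-\mathrm{Arf}(J_1)$. By induction, any sequence of crossing changes starting at $U$ gives a presentation by short bands, in which the odd bands correspond to the steps that change the Arf invariant.

Next we show that a knot with Arf invariant 0 can be unknotted by even crossing changes. Present it by short bands; the number of odd bands is even. First unclasp the even bands.

Given two odd bands $b,b'$, join their short arcs by a new band $e$, twisted so as to be even. It interleaves with $b$ and $b'$ and with no other band. Switch $e,b,b',e$ in this order. Each band is even at the moment it is switched, and the net effect is to unclasp $b$ and $b'$. Repeating this removes all the odd bands.

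Finally, every knot is one crossing change away from a knot with Arf invariant 0. That crossing change supplies $b_0$. ∎

Write $U=\partial D$ for a disc $D$. By winding a foot of $b_i$ around $U$, arrange that the core of each $b_i$ has algebraic intersection number zero with the interior of $D$.

For $i\ge1$, cut off from $D$ a thin disc $D_i$ along the short arc of $b_i$, including both feet. Make it so thin that no band meets its interior. Let $D_0$ be the rest of $D$. Opening $\partial D_0$ into an arc, we obtain three tangles:

- $T_-$, the trivial tangle $\bigcup_{i\geq 0}\partial D_i$;
- $T_0$, obtained from $T_-$ by surgery along all the $b_i$;
- $T_+$, obtained from $T_-$ by clasping along all the $b_i$.

The knotted arc for $J$ becomes $T_+$ after $r$ saddles, each of which splits a circle off the arc.

For $i\ge1$, the circle $\partial D_i$ gives one component $L_i$ of $T_+$ and two components $L_i',L_i''$ of $T_0$. The core of $b_i$ passes only through $D_0$, and does so algebraically zero times. Together with the evenness of $b_i$, this gives:

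**(3)** The core of $b_i$ is homotopic in the complement of $T_-$ to an arc across $D_i$, and $\mathrm{lk}(L_i',L_i'')$ is even.

### 6.3 One handle on each component

We use moves on 1-handles as in [Bo, Sa]. Choose a small interval $I_1\subset S^1$, a point $\theta_1$ in its interior, and a point $\theta_0\notin I_1$.

Let $\Sigma^\pm$ be obtained from $S(T_0)$ by surgery along the 1-handles $c_i^\pm\times I_1$, for $0\le i\le r$. Its cross-section is $T_\pm$ over the interior of $I_1$, and $T_0$ outside $I_1$.

The surface produced by an oriented 1-handle depends only on the core of the handle [Bo], and $c_i^+$ and $c_i^-$ have the same core. So $\Sigma^+$ is isotopic to $\Sigma^-$, by an isotopy supported near these handles. In particular the isotopy fixes the cross-section at $\theta_0$. We identify the two surfaces and write $\Sigma=\Sigma_0\sqcup\dots\sqcup\Sigma_r$.

Dually, $\Sigma$ is obtained from $S(T_\pm)$ by adding one 1-handle to each component, running over $S^1\setminus I_1$. Let $m_i^\pm$ be the belt circles of these handles. For $T_-$, the handles are $b_i\times(S^1\setminus I_1)$, after an isotopy fixing the cross-section at $\theta_0$. The component $\Sigma_0$ is a torus, and the other components have genus 2.

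**Lemma 6.2.** *The surfaces $\Sigma_1,\dots,\Sigma_r$ bound disjoint handlebodies $H_i\subset S^4\setminus\Sigma_0$ with meridian systems $L_i'\times\theta_0$, $L_i''\times\theta_0$.*

*Proof.* Use the description of $\Sigma$ in terms of $T_-$. Passing a band through itself or through another band is realized by an isotopy of the parametrized handles: make them thin in the $S^1$ direction, and displace one strand in that direction. This isotopy carries the curves $L_i'\times\theta_0$ and $L_i''\times\theta_0$ to the corresponding curves for the new bands.

By (3), such passes and isotopies turn $b_i$ into a strip across $D_i$ with an even number of full twists. Self-passes remove full twists in pairs. So we can make every $b_i$ with $i\ge1$ a flat strip in $D_i$, while keeping $b_0$ fixed.

Now $\Sigma_i$ bounds the closure of
$$(D_i\times S^1)\setminus\big(b_i\times(S^1\setminus I_1)\big).$$
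This is a genus 2 handlebody, and the two components of $(D_i\setminus b_i)\times\theta_0$ are meridian discs for it. ∎

**Lemma 6.3.** *Once the other components are removed, $\Sigma_0$ compresses to an unknotted sphere along a disc whose boundary meets $m_0^+$ once.*

*Proof.* The surface $\Sigma_0$ is an unknotted sphere with one 1-handle, whose belt circle is $m_0^-$. Every oriented 1-handle on an unknotted sphere is trivial [Bo]. So there is such a disc whose boundary meets $m_0^-$ once.

On the other hand, $\Sigma_0$ consists of a torus of $S(T_0)$ tubed to the sphere of $S(T_0)$. Collapse the disc formed by the sphere and the tube. Both $m_0^+$ and $m_0^-$ then become homotopic to $\mathrm{pt}\times S^1$. So they are isotopic on $\Sigma_0$. ∎

### 6.4 The concordance

Construct a cobordism from $\tau^nJ$ to the unknot in four steps.

1. Spin the $r$ saddles, reaching $S(T_+)$.
2. Add one 1-handle to each component, reaching $\Sigma$.
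3. Cap off $\Sigma_i$ by $H_i$ for each $i\ge1$, using two critical points of index 2 and one of index 3.
4. Compress $\Sigma_0$ as in Lemma 6.3.

Every component of every regular level has genus at most 2. It remains to identify the 3-manifold.

On component 0, the handles of steps 2 and 4 cancel by Lemma 6.3.

For $i\ge1$, steps 2 and 3 give a manifold $V_i$ with boundary $L_i\times S^1$. The curves $L_i\times\theta_1$, $L_i'\times\theta_0$ and $L_i''\times\theta_0$ bound a pair of pants in $\Sigma_i$. So the first two also form a meridian system for $H_i$.

The belt circle $m_i^+$ misses $L_i\times\theta_1$ and meets $L_i'\times\theta_0$ once. Hence the 1-handle cancels the 2-handle attached along $L_i'\times\theta_0$, and $V_i$ is a solid torus with meridian $L_i\times\theta_1$.

Abstractly, then, the whole cobordism is the spin of the planar cobordism of step 1 with its $r$ boundary circles capped by discs. This is the spin of a strip, which is $S^2\times I$. So $\tau^nJ$ is 2-slice. ∎
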